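\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\EE{\mathbb{E}}
\newcommand\HH{\mathcal{H}}
\newcommand\LL{\mathcal{L}}
\newcommand\e{\mathrm{e}}
\newcommand\dd{\mathrm{d}}
\newcommand\Ent{\mathrm{Ent}}

\begin{document}
\title{Long-Term Memory of Uniform Internal DLA}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Uniform internal DLA is the growth model on $\ZZ^d$ in which a random walk starts from a uniformly chosen occupied site, and the first vacant site it visits becomes occupied. We determine its tail $\sigma$-field for every $d\geq2$. It is generated by the limiting averages over the aggregate of the discrete harmonic polynomials of degree less than $d/2$, and these limits have a joint density. As a consequence, the aggregate always forgets its seed in total variation if and only if $d=2$. We also determine the random shift of the center of mass that Benjamini, Duminil-Copin, Kozma and Lucas observed in simulations: it is asymptotically Gaussian of order $\sqrt{\ln n}$ in the plane, and converges almost surely when $d\geq3$.

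\medskip\noindent
\textbf{Keywords:} Internal DLA, Tail $\sigma$-field, Harmonic polynomials, Coupling.

\noindent
\textbf{Mathematics Subject Classification:} 60K35; 60J50; 82C24.
\end{abstract}

\section{Introduction}

Uniform internal diffusion-limited aggregation, or \emph{uniform IDLA}, is a Markov chain of finite subsets of $\ZZ^d$, $d\geq2$, with $|A_n|=n$ and
$$A_{n+1}=A_n\cup\{X_{n+1}\}.$$
Here $X_{n+1}$ is the first site outside $A_n$ visited by a simple random walk started from a uniform point of $A_n$. Benjamini, Duminil-Copin, Kozma and Lucas \cite{BDKL} proved that the limit shape is a Euclidean ball. They left the fluctuations open, and reported that simulations suggest a mesoscopic shift of the center of mass in a random direction. This raises two questions. How large is the shift? And, more fundamentally, which random features of the aggregate persist forever?

We answer both. First, we obtain limit theorems for the average over $A_n$ of any discrete harmonic polynomial. They exhibit a transition at degree $d/2$, and degree one gives the center of mass. Then comes our main result: the limiting averages of degree less than $d/2$ generate the whole tail $\sigma$-field. Thus nothing persists in the plane, only the center of mass persists in dimensions $3$ and $4$, the quadrupole moments join it in dimensions $5$ and $6$, and so on. We do not address the size of the maximal error in the shape theorem.

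For IDLA with a fixed source, harmonic polynomials were used by Jerison, Levine and Sheffield \cite{JLS} to identify the Gaussian fluctuations, and loss of memory was studied on cylinders by Levine and Silvestri \cite{LS}. Our second question also parallels the identification of the boundary of P\'olya's urn \cite{BK} and the problem of the influence of the seed in growing trees \cite{BMR}. Martingales can show that some information survives, but not that all other information is lost. For the latter, couplings of ordinary IDLA use the fact that two aggregates fed by the same particles never differ at more sites than they did initially. This fails for uniform IDLA, where every site of disagreement is itself a source.

To overcome this, we run the process in continuous time and perturb its birth rates. Each site of disagreement is matched with a particle born later in the other aggregate, and the perturbation is measured in relative entropy. Keeping the entropy bounded is a linear control problem. Its dual is a Liouville theorem for harmonic functions on $\ZZ^d$, which produces the threshold $d/2$.

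\section{Some first properties}

A \emph{seed} is a finite, nonempty, connected set $S\subset\ZZ^d$. We write $\PP_S$ for the law of $(A_n)_{n\geq|S|}$ started from $S$, and enumerate $S$ as $X_1,\ldots,X_{|S|}$. Let $B(r)=\{x\in\ZZ^d:|x|<r\}$ and $r(n)=(n/\omega)^{1/d}$, where $\omega$ is the volume of the unit ball. By \cite[Theorem 1.1]{BDKL}, for every $\delta>0$, almost surely
\begin{equation}\label{shape}
B((1-\delta)r(n))\subset A_n\subset B((1+\delta)r(n))\qquad\text{for all large }n.
\end{equation}
This is proved there for $S=\{0\}$. It extends to every seed, because a seed is reached with positive probability from any of its points.

\begin{lemma}\label{moments}
For every seed and every $p\geq1$, we have $\|X_n\|_{L^p}=O(n^{1/d})$.
\end{lemma}
\begin{proof}
The $t$-step transition probabilities of the walk are $O(t^{-d/2})$. So, from any starting point, the walk leaves a given set of $n$ sites within $Cn^{2/d}$ steps with probability at least $1/2$. The exit time divided by $n^{2/d}$ therefore has a uniform exponential tail. By the Burkholder--Davis--Gundy inequality, the displacement at that time is $O(n^{1/d})$ in $L^p$. Hence
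$$\|X_{n+1}\|_{L^p}\leq\Big(\frac1n\sum_{i\leq n}\|X_i\|_{L^p}^p\Big)^{1/p}+C_pn^{1/d}.$$
Since $n^{-1}\sum_{i\leq n}(i/n)^{p/d}\to d/(d+p)<1$, the claim follows by induction.
\end{proof}

We call $h$ \emph{harmonic on} $V$ if it is defined on $V$ and its outer boundary $\partial V$, and has the discrete mean value property at each point of $V$. For finitely supported $\nu$ we write $\nu(h)=\sum_x\nu(x)h(x)$, and we identify sets with their indicator functions.

Let $h$ be a polynomial of degree $k$ that is harmonic on $\ZZ^d$, and put $m_n(h)=A_n(h)/n$. By optional stopping, the conditional mean of $h(X_{n+1})$ given the past is $m_n(h)$. So $m_n(h)$ is a martingale, and by Lemma \ref{moments} its increments satisfy
\begin{equation}\label{incr}
\Delta_n=\frac{h(X_n)-m_{n-1}(h)}n,\qquad \|\Delta_n\|_{L^p}=O(n^{k/d-1}).
\end{equation}
Let $\HH$ be the finite-dimensional space of harmonic polynomials of degree less than $d/2$. Then
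$$L(h)=\lim_{n\to\infty}m_n(h),\qquad h\in\HH,$$
exists a.s.\ and in $L^2$, and $\EE_S(L(h))=S(h)/|S|$. We regard $L$ as a random point of the affine space $\LL=\{\ell\in\HH^*:\ell(1)=1\}$. This space is a single point for $d=2$, and has dimension $3,4,19$ for $d=3,4,5$.

The Gram matrix of the monomials $(x/r)^\gamma$, $|\gamma|\leq k$, under the uniform law on $B(r)$ converges to a positive definite matrix. So there is $c>0$ such that, for large $r$, all polynomials $h=\sum a_\gamma x^\gamma$ of degree at most $k$ satisfy
\begin{equation}\label{gram}
\sum_{x\in B(r)}h(x)^2\geq c\,r^d\sum_\gamma a_\gamma^2r^{2|\gamma|}.
\end{equation}
For large $n$ we may thus define a norm on $\HH^*$ by
$$|\ell|_n=\sup\Big\{\ell(h):h\in\HH,\ \sum_{x\in B(r(n))}h(x)^2\leq1\Big\}.$$

\begin{lemma}\label{tight}
For every seed $S$, we have $\EE_S\big(|A_n-nL|_n^2\big)=O(1)$.
\end{lemma}
\begin{proof}
The quantity $|\ell|_n^2$ is the sum of $\ell(h)^2$ over a basis of $\HH$ that is orthonormal in $\ell^2(B(r(n)))$. By \eqref{gram}, each basis element satisfies $|h(x)|\leq Cn^{-1/2}(1+|x|/r(n))^k$, where $k$ is the largest integer less than $d/2$. Lemma \ref{moments} gives
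$$n^2\,\EE_S\big((m_n(h)-L(h))^2\big)\leq n^2\sum_{i>n}\frac{\EE_S(h(X_i)^2)}{i^2}\leq Cn\sum_{i>n}\frac{(i/n)^{2k/d}}{i^2}=O(1).\qedhere$$
\end{proof}

\section{Limit theorems and the tail $\sigma$-field}

We begin with the fluctuations of the martingales $m_n(h)$. The three regimes resemble those of generalized P\'olya urns \cite{Janson}. As in \cite{JLS}, the quadratic variation is read off the limit shape.

\begin{theorem}\label{T1}
Let $h$ be a harmonic polynomial of degree $k\geq1$, with leading homogeneous part $\hat h$. Put $\alpha=2k/d-1$, and let $\sigma^2$ be $\omega^{-2k/d}$ times the mean of $\hat h^2$ over the unit sphere. For every seed, the following convergences hold in distribution.
\begin{enumerate}
\item[(i)] If $k>d/2$, then $n^{-\alpha/2}m_n(h)\Rightarrow\mathcal N(0,\sigma^2/\alpha)$.
\item[(ii)] If $k=d/2$, then $(\ln n)^{-1/2}m_n(h)\Rightarrow\mathcal N(0,\sigma^2)$.
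\item[(iii)] If $k<d/2$, then $n^{-\alpha/2}(m_n(h)-L(h))\Rightarrow\mathcal N(0,\sigma^2/|\alpha|)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The polynomial $\hat h$ is harmonic in the usual sense, so it has mean zero on the unit ball. By \eqref{shape} and Riemann sums, a.s.\ $m_n(h)=o(n^{k/d})$ and
$$\sum_{i\leq n}i^2\Delta_i^2\sim A_n(h^2)\sim\frac{\sigma^2}{\alpha+2}\,n^{\alpha+2}.$$
Summation by parts shows that $\sum_{i\leq n}\Delta_i^2$ is equivalent to $\sigma^2n^\alpha/\alpha$ in case (i) and to $\sigma^2\ln n$ in case (ii). In case (iii) it gives $\sum_{n<i\leq n^2}\Delta_i^2\sim\sigma^2n^\alpha/|\alpha|$, while $\sum_{i>n^2}\Delta_i$ is negligible in $L^2$. In each case, \eqref{incr} shows that the sum of the fourth moments of the normalized increments tends to $0$. The martingale central limit theorem \cite[Theorem 3.2]{HH} applies.
\end{proof}

Taking $h$ linear describes the shift observed in \cite{BDKL}. In the plane, the center of mass of $A_n$ divided by $\sqrt{\ln n}$ converges in law to a centered Gaussian vector with covariance $(2\pi)^{-1}I$. For $d\geq3$, the center of mass converges a.s.

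We now state the main result. Write $\mathcal T=\bigcap_n\sigma(A_i:i\geq n)$.

\begin{theorem}\label{T2}
Let $d\geq2$, and let $S$ and $S'$ be seeds.
\begin{enumerate}
\item[(i)] We have $\mathcal T=\sigma(L)$ up to $\PP_S$-null sets.
\item[(ii)] We have
$$\lim_{n\to\infty}\big\|\PP_S(A_n\in\cdot)-\PP_{S'}(A_n\in\cdot)\big\|_{\rm TV}=\big\|\PP_S(L\in\cdot)-\PP_{S'}(L\in\cdot)\big\|_{\rm TV}.$$
\item[(iii)] If $d\geq3$, then $L$ has a density with respect to Lebesgue measure on $\LL$.
\end{enumerate}
\end{theorem}

In the plane, the tail is therefore trivial and the limit in (ii) is $0$ for all seeds. For $d\geq3$, that limit is positive whenever some $h\in\HH$ has different averages over $S$ and $S'$, for instance when their centers of mass differ.

For the proof we pass to continuous time. Let every occupied site launch a walk at rate one, and write $\mathcal A(t)$ for the aggregate. Its jump chain is $(A_n)$, its size is an independent Yule process, and $\e^{-t}\mathcal A(t)(h)$ is a martingale for every harmonic polynomial $h$. This embedding goes back to Athreya and Karlin \cite{AK}; martingales of this form are used in \cite{Bertoin} for step-reinforced random walks.

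The threshold can now be explained informally. A difference between two aggregates grows on average like $\e^t$. The noise injected into a moment of degree $k$ during one unit of time has order $\e^{(1/2+k/d)t}$. The entropy needed to erase a given difference by tilting this noise is thus inversely proportional to $\int_0^\infty\e^{(2k/d-1)t}\dd t$, and it vanishes exactly when $k\geq d/2$. The use of a control on the noise to cancel a change of initial condition is familiar for stochastic PDEs \cite{HM}. Here the cancellation must be exact, down to the last lattice site.

\section{Proof of the main theorem}

We first collect three lemmas. We then construct a coupling for an arbitrary control, choose the control, and deduce Theorem \ref{T2}.

Time is divided into stages of length $2s$. We set
$$s=1/10,\qquad\beta=(\e^s-1)/s,\qquad\theta=\e^{2s}-\beta,$$
and note that $0<\theta<1/2$ and $2(\e^{2s}-1)<1/2$. Fix $\delta>0$, depending only on $d$, such that $1+4\delta\leq\e^{2s/d}$ and Lemma \ref{fill} below holds. Given a large initial size $n$, put
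$$n_j=n\e^{2sj},\quad r_j=r(n_j),\quad V_j=B((1+\delta)r_j),\quad U_j=B((1+4\delta)r_j),$$
so that $V_j\subset U_j\subset V_{j+1}$. Call a set \emph{$j$-round} if it contains $B((1-\delta)r_j)$ and is contained in $V_j$. Constants do not depend on $n$ or $j$.

For a seed $S$ of size $n$, let $\QQ_S$ be the law of the sequence $Z_j=\mathcal A(2sj)$, $j\geq0$, started from $S$, and let
$$\varepsilon(S)=\QQ_S(Z_j\text{ is not $j$-round for some }j\geq0).$$
For the chain started from any seed, we have
\begin{equation}\label{eps}
\varepsilon(A_n)\to0\qquad\text{a.s.}
\end{equation}
Indeed, by L\'evy's zero--one law, the conditional probability given $A_n$ that \eqref{shape}, with $\delta/2$ in place of $\delta$, fails at some size at least $n$ tends to $0$ a.s. Moreover, starting from size $n$, Doob's inequality gives $\EE(\sup_t|\e^{-t}|\mathcal A(t)|/n-1|^2)\leq4/n$.

We also need a smoothing kernel. Choose an integer $\rho$ uniformly in $[(1+2\delta)r_j,(1+3\delta)r_j]$. For $x\in V_j\cup\partial V_j$, let $K_j(x,\cdot)$ be the law of the point where a walk from $x$ exits $B(\rho)$. The stopped walk stays in $U_j$, and $K_j(\cdot,y)$ is harmonic on $V_j$. We have
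\begin{equation}\label{kernel}
K_j(x,y)\leq\frac C{n_j},\qquad |K_j(x,y)-K_j(0,y)|\leq\frac{C|x|}{r_jn_j}.
\end{equation}
For the first bound, the exit law of $B(\rho)$ from its center is at most $C\rho^{1-d}$, Harnack's inequality extends this to $x$, and each $y$ lies in $\partial B(\rho)$ for at most one integer $\rho$. The second bound then follows from the difference estimate for harmonic functions. See \cite[Lemma 6.3.7, Theorems 6.3.8 and 6.3.9]{LL}. Finally, optional stopping gives
\begin{equation}\label{balayage}
(\nu K_j)(h)=\nu(h)\qquad\text{if $\nu$ is supported in $V_j$ and $h$ is harmonic on $U_j$.}
\end{equation}

\subsection{On ranked particles and Poisson counts}

Consider finitely many ranked particles, each carrying a simple random walk path that starts at its birthplace. In decreasing order of rank, place each particle at the first site of its path that is not held by a particle of higher rank. The next lemma is a form of the Abelian property \cite{DF}; a version with three colors appears in \cite[Lemma 2.4]{BDKL}.

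\begin{lemma}\label{rank}
Insert a new particle born at $y$, with any rank. The occupied set gains exactly one site. If $y$ and the rank are chosen independently of the unused increments of the paths, this site is distributed as the first vacant site visited by a fresh random walk from $y$.
\end{lemma}
\begin{proof}
Move the new particle along its path to the first site not held by a particle of higher rank. If that site is occupied, the former occupant resumes its own path under the same rule, and so on. The ranks of the moving particles decrease, and for every particle the set of sites held by higher ranks can only grow. So the final arrangement is the prescribed one. Each step uses an increment not used before, and the steps form a single path from $y$ that ends at its first vacant site.
\end{proof}

In particular, if each particle begets a child at its current site at rate one, then the occupied set evolves as $\mathcal A$, however we rank the children. The proof of the next lemma follows Lawler, Bramson and Griffeath \cite{LBG}.

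\begin{lemma}\label{fill}
Let $\delta$ be small enough and $n$ large. If $\mathcal A(0)$ is any finite set containing $B((1-\delta)r_j)$, then $U_j\subset\mathcal A(s)$ with probability at least $1-\e^{-r_j}$.
\end{lemma}
\begin{proof}
Write $r=r_j$, $B_0=B((1-\delta)r)$, $B_1=B((1+5\delta)r)$ and $\Lambda=B_1\setminus B_0$. Rank the particles by seniority. Keep only those initially in $B_0$ and their children; by Lemma \ref{rank} this reduces the aggregate.

Let $\Gamma$ be the Green function of $B_1$, and fix $z\in U_j\setminus B_0$. Then
$$\sum_{y\in B_1}\Gamma(z,y)\geq(1+5\delta)^2r^2-|z|^2\geq\delta r^2,\qquad\sum_{y\in\Lambda}\Gamma(z,y)\leq C_d(\delta r)^2.$$
The second bound holds because a walk from any point of $\Lambda$ leaves $B_1$ within $\lceil(\delta r)^2\rceil$ steps with probability bounded below in terms of $d$ alone. Take $\delta\leq s/(4C_d)$, and put $T=\sum_{y\in B_1}\Gamma(z,y)/\Gamma(z,z)$. Note that $T\geq cr^2/\ln r$.

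Let $N$ count the children born by time $s$ whose paths visit $z$ before leaving $B_1$. It is Poisson with mean $s\sum_{y\in B_0}\Gamma(y,z)/\Gamma(z,z)\geq3sT/4$. If $z$ is vacant, each of these children settled in $\Lambda$ before its path reached $z$, and no two settled at the same site. The paths after settlement are independent walks. So on this event $N\leq\tilde N$, where $\tilde N$ is a sum of independent indicators with means $\Gamma(y,z)/\Gamma(z,z)$, $y\in\Lambda$. Since $\EE(\tilde N)\leq sT/4$, Chernoff's bounds show that $z$ is vacant with probability at most $2\e^{-cT}$. Sum over $z$.
\end{proof}

We write $\Ent(\cdot\,|\,\cdot)$ for relative entropy. The last lemma says that many independent points can be hidden in a Poisson sample at little cost. We use the Charlier--Parseval method of Zacharovas and Hwang \cite{ZH}.

\begin{lemma}\label{poisson}
Let $Y_1,\ldots,Y_m$ be independent points of a finite set $U$, with laws $\kappa_i$ such that $\sum_i\|\kappa_i\|_2^2\leq s/4$. Let $N$ be the sum of $\sum_i\delta_{Y_i}$ and an independent Poisson point measure on $U$, and write $\EE(N(y))=s+v(y)$. If $\Pi$ is the law of independent Poisson variables of mean $s$ indexed by $U$, then
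$$\Ent(N\,|\,\Pi)\leq\frac2s\Big(\|v\|_2^2+\sum_i\|\kappa_i\|_2^2\Big).$$
\end{lemma}
\begin{proof}
The density $\varphi$ of $N$ with respect to $\Pi$ grows at most exponentially, so $\varphi\in L^2(\Pi)$. For $z\in\mathbb C^U$, put
$$F(z)=\EE\Big(\prod_y(1+z_y)^{N(y)}\e^{-sz_y}\Big)=\e^{v(z)}\prod_i(1+\kappa_i(z))\e^{-\kappa_i(z)}.$$
The product inside the expectation is $\sum_\gamma C_\gamma(N)z^\gamma/\gamma!$, where the Charlier polynomials $C_\gamma$ form an orthogonal basis of $L^2(\Pi)$ with squared norms $\gamma!s^{|\gamma|}$. Writing $F(z)=\sum F_\gamma z^\gamma$, Parseval's identity gives
$$\Pi(\varphi^2)=\sum_\gamma|F_\gamma|^2\gamma!s^{-|\gamma|}=\EE(|F(\zeta)|^2),$$
where the $\zeta_y$ are independent circular complex Gaussian variables with $\EE(|\zeta_y|^2)=1/s$. Since $|(1+w)\e^{-w}|^2\leq\e^{|w|^2}$, the Cauchy--Schwarz inequality yields
$$\Pi(\varphi^2)^2\leq\EE\big(\e^{4\,\mathrm{Re}\,v(\zeta)}\big)\,\EE\big(\e^{2\sum_i|\kappa_i(\zeta)|^2}\big).$$
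The first factor equals $\e^{4\|v\|_2^2/s}$. After diagonalization, the second is $\prod_l(1-2a_l)^{-1}$, with $a_l\geq0$ and $\sum a_l=s^{-1}\sum\|\kappa_i\|_2^2\leq1/4$. It is therefore at most $\e^{4\sum a_l}$. Finally, $\Ent(N\,|\,\Pi)\leq\ln\Pi(\varphi^2)$ by Jensen's inequality.
\end{proof}

\subsection{A coupling with bounded entropy}

A \emph{control} is a deterministic sequence $u=(u_j)_{j\geq0}$ of real functions, with $u_j$ supported in $U_j$ and $u_j(1)=0$. Its \emph{cost} is $(\sum_j\|u_j\|_2^2)^{1/2}$. Given two $0$-round seeds $S,S'$ of size $n$, define
\begin{equation}\label{plan}
\bar\nu_0=\mathbf 1_S-\mathbf 1_{S'},\qquad\bar\nu_{j+1}=\e^{2s}\bar\nu_j-\beta u_j,\qquad\lambda_j=\bar\nu_jK_j.
\end{equation}
Note that $\bar\nu_j$ is supported in $V_j$. We shall make the difference of two aggregates follow $\bar\nu_j$ when it is tested against harmonic functions.

\begin{proposition}\label{coupling}
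Consider a sequence of triples $(S,S',u)$ with $|S|=|S'|=n\to\infty$, such that the costs are bounded and
$$\varepsilon(S)+\varepsilon(S')+|S\triangle S'|/n\to0.$$
For large $n$, one can construct sequences of random sets $(Z_j)$ and $(Z'_j)$, together with an event $G$ whose probability tends to $1$, with the following properties.
\begin{enumerate}
\item[(a)] $\Ent(Z\,|\,\QQ_S)$ and $\Ent(Z'\,|\,\QQ_{S'})$ are bounded uniformly in $n$.
\item[(b)] If $u_j=\lambda_j=0$ for all large $j$, then a.s.\ on $G$ we have $Z_j=Z'_j$ for all large $j$.
\item[(c)] For every $h\in\HH$, a.s.\ on $G$ we have $\e^{-2sj}(Z_j(h)-Z'_j(h)-\bar\nu_j(h))\to0$ as $j\to\infty$.
\end{enumerate}
\end{proposition}

We use (a) through the standard inequality
\begin{equation}\label{entineq}
P(E)\leq\frac{\Ent(P\,|\,Q)+\ln2}{\ln(1/Q(E))}.
\end{equation}
It shows that events whose probability tends to $0$ under $\QQ_S$ or $\QQ_{S'}$ have the same property in the coupling.

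\begin{proof}
Constants may now depend on the bound for the costs. Put
$$\eta=|S\triangle S'|/n+n^{-1/2},\quad b_j=\lambda_j^++u_j^-,\quad b'_j=\lambda_j^-+u_j^+,\quad\bar b_j=\|b_j\|_1+\|b'_j\|_1.$$
By \eqref{plan},
\begin{equation}\label{solved}
\e^{-2sj}\bar\nu_j=\bar\nu_0-\beta\sum_{i<j}\e^{-2s(i+1)}u_i.
\end{equation}
Each term on the right has mass zero, and $\|u_i\|_1\leq Cn_i^{1/2}$. The second bound in \eqref{kernel} therefore gives
$$\|\lambda_j\|_\infty\leq C\,\frac{|S\triangle S'|}n\,\frac{r_0}{r_j}+C\sum_{i<j}n_i^{-1/2}\,\frac{r_i}{r_j}.$$
Summing over $j$, we obtain
\begin{equation}\label{small}
\sum_j\big(\|\lambda_j\|_\infty+\bar b_j/n_j\big)\leq C\eta.
\end{equation}

\emph{Step 1: construction.}
Start from $Z_0=S$ and $Z'_0=S'$, and write
$$D_j=|Z_j\triangle Z'_j|,\qquad\nu_j=\mathbf 1_{Z_j}-\mathbf 1_{Z'_j},\qquad\chi_j=\nu_j-\bar\nu_j.$$
Let $G_j$ be the event that stages $0,\ldots,j-1$ were successful, in the sense defined below, and that for all $i\leq j$ both $Z_i$ and $Z'_i$ are $i$-round and $D_i\leq c_0n_i$. Here $c_0$ is a small constant. The event $G_0$ holds for large $n$. Put $G=\bigcap_jG_j$.

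Off $G_j$, both aggregates follow the dynamics of $\mathcal A$ during stage $j$. On $G_j$, set
$$P=Z_j\setminus Z'_j,\quad P'=Z'_j\setminus Z_j,\quad\mu=\mathbf 1_PK_j,\quad\mu'=\mathbf 1_{P'}K_j,\quad q=s-\mu'-\lambda_j^+.$$
By \eqref{kernel} and \eqref{small}, if $c_0$ is small and $n$ is large, then $q\geq0$ and
$$\sum_{x\in P\cup P'}\|K_j(x,\cdot)\|_2^2\leq CD_j/n_j\leq s/4.$$
We run two systems of ranked particles during the time interval $[0,2s]$, starting from $Z_j$ and $Z'_j$ and using fresh randomness. There are three classes, listed in decreasing order of rank.

\begin{itemize}
\item \emph{Class 1} is identical in the two systems and is ranked by seniority. It starts with one particle at each site of $Z_j\cap Z'_j$. Each of its particles begets particles of class 1 at its own site at rate one, except that during $(s,2s]$ a particle at $y\in U_j$ does so at rate $q(y)/s$.

\item \emph{Class 2} has one particle in each system for every $x\in P\cup P'$, ranked in the same fixed order. Sample a walk $w_x$ from $x$ and an independent radius as in the definition of $K_j$. Let $\tau_x$ be the corresponding exit time, and put $Y_x=w_x(\tau_x)$. In the system that contains $x$, the particle is present from time $0$ and has path $w_x$. In the other system, it is born at $Y_x$ at an independent uniform time in $(s,2s]$, and has path $w_x(\tau_x+\cdot)$.

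\item \emph{Class 3} is ranked by seniority. Every particle of class 2 or 3 begets particles of class 3 at its current site at rate one. In addition, during $(s,2s]$, immigrants of class 3 are born at $y$ at rate $b_j(y)/s$ in the first system and $b'_j(y)/s$ in the second.
\end{itemize}

The stage is \emph{successful} if class 1 holds all of $U_j$ at time $s$. In that case, $Z_{j+1}$ and $Z'_{j+1}$ are the occupied sets at time $2s$. Otherwise we discard the second half of the stage and use the dynamics of $\mathcal A$ on $(s,2s]$ instead. Class 1 evolves as $\mathcal A$ up to time $s$. So by Lemma \ref{fill}, the stage fails with conditional probability at most $\e^{-r_j}$.

\emph{Step 2: the number of disagreements.}
In a successful stage, class 1 holds every site of $w_x([0,\tau_x])$. By induction on the rank, each particle of class 2 then has the same position at time $2s$ in both systems. Thus $D_{j+1}$ is at most the total number of particles of class 3.

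Each particle of class 2 and each immigrant founds a Yule family of mean size at most $\e^{2s}$, whether or not the second half of the stage is kept. Put $d_0=D_0$ and $d_{j+1}=\EE(D_{j+1};\,G_j,\text{ stage $j$ successful})$. Then
\begin{equation}\label{count}
d_{j+1}\leq2(\e^{2s}-1)d_j+\e^{2s}\bar b_j\leq d_j/2+2\bar b_j.
\end{equation}
Together with \eqref{small}, this gives
\begin{equation}\label{sumd}
\sum_j(d_j+\bar b_j)/n_j\leq C\eta.
\end{equation}

\emph{Step 3: harmonic test functions.}
Let $h$ be harmonic on $V_{j+1}$. Write $\|h\|$ for its maximum modulus on $V_{j+1}\cup\partial V_{j+1}$, and set $h=0$ elsewhere. We claim that
\begin{equation}\label{noise}
\EE\big((\chi_{j+1}(h)-\theta\chi_j(h))^2;\,G_{j+1}\big)\leq C\|h\|^2(d_j+\bar b_j).
\end{equation}
Condition on the previous stages, on $G_j$, and run the first system until time $2s$ regardless of success. Give each particle of class 2 or 3 the value of $h$ at its current position, with its path stopped on leaving $V_{j+1}$. The sum $\Sigma(t)$ of these values changes in three ways.

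First, particles indexed by $P'$ and immigrants are born. Call their contribution $I(t)$. The integral $\int_0^{2s}\e^{2s-t}\dd I(t)$ is a sum of $|P'|$ independent terms and an independent Poisson integral. It has mean $\beta(\mu'+b_j)(h)$ and variance at most $C\|h\|^2(D_j+\bar b_j)$.

Second, children are born. Let $R_1$ be their contribution minus its compensator. This martingale has jumps bounded by $\|h\|$, and the expected number of jumps is at most $C(D_j+\bar b_j)$.

Third, particles move. Call this contribution $R_2$. Taken in the order in which the steps are made, its increments are conditionally centered, because $h$ is harmonic. The squared increments of $h$ along one entire stopped path have expected sum at most $\|h\|^2$.

It follows that $\int_0^{2s}\e^{2s-t}\dd(R_1+R_2)(t)$ has second moment at most $C\|h\|^2(D_j+\bar b_j)$. On $G_{j+1}$ no particle has left $V_{j+1}$, since the used part of every path lies in the occupied set. The compensator above is then $\int_0^t\Sigma(t')\dd t'$, and so
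$$\Sigma(2s)=\e^{2s}\mathbf 1_P(h)+\int_0^{2s}\e^{2s-t}\dd(I+R_1+R_2)(t).$$
Subtract the analogous identity for the second system. We have $(\mu-\mu')(h)=\nu_j(h)$ by \eqref{balayage}, and $b_j-b'_j=\lambda_j-u_j$. Hence, on $G_{j+1}$,
$$\nu_{j+1}(h)=\theta\nu_j(h)+\beta(\lambda_j-u_j)(h)+\xi,$$
where $\xi$ has conditional second moment at most $C\|h\|^2(D_j+\bar b_j)$. By \eqref{plan} and \eqref{balayage}, $\bar\nu$ satisfies the same equation without $\xi$. This proves \eqref{noise}.

Now $\chi_0=0$ and $\theta<1$. Iterating \eqref{noise} and using the Cauchy--Schwarz inequality, we get for every $h$ harmonic on $V_j$
\begin{equation}\label{track}
\EE(\chi_j(h)^2;\,G_j)\leq C\max_{V_j\cup\partial V_j}h^2\;\sum_{i<j}\theta^{j-i}(d_i+\bar b_i).
\end{equation}
Take $h=K_j(\cdot,y)$, and sum over $y\in U_j$ and then over $j$. By \eqref{kernel} and \eqref{sumd},
\begin{equation}\label{sumchi}
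\sum_j\EE(\|\chi_jK_j\|_2^2;\,G_j)\leq C\eta.
\end{equation}

\emph{Step 4: entropy.}
Condition again on the previous stages, on $G_j$, and consider one system alone. By Lemma \ref{rank}, its occupied set evolves as $\mathcal A$ up to time $s$. Suppose that the stage is successful, and let $N(y)$ count the births at $y\in U_j$ during $(s,2s]$.

In the first system, $N$ is a Poisson measure of intensity $q+b_j$ plus $\sum_{x\in P'}\delta_{Y_x}$, so its mean is $s+u_j^-$. In the second, it is a Poisson measure of intensity $q+b'_j$ plus $\sum_{x\in P}\delta_{Y_x}$, so its mean is $s+\chi_jK_j+u_j^+$. In either system, the points $Y_x$ that occur come from pieces of paths used only by the \emph{other} system. Thus $N$ is independent of the first half of the stage and of all path increments in the system under consideration.

Given $N$, the births in $U_j$ occur at independent uniform times, and the occupied sites outside $U_j$ produce births at rate one. By Lemma \ref{rank}, every birth acts as a fresh random walk. The dynamics of $\mathcal A$ has exactly the same description, with $N$ distributed as $\Pi$.

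By Lemma \ref{poisson} and the data processing inequality, the conditional law of $Z_{j+1}$, and likewise that of $Z'_{j+1}$, has relative entropy at most
$$C\big(\|u_j\|_2^2+\|\chi_jK_j\|_2^2+D_j/n_j\big)\mathbf 1_{G_j}$$
with respect to the true transition kernel. By convexity, this bound persists in expectation when we condition only on the past of one aggregate. The chain rule, \eqref{sumd} and \eqref{sumchi} now give (a).

\emph{Step 5: conclusion.}
By (a) and \eqref{entineq}, the probability that some $Z_j$ or $Z'_j$ is not $j$-round tends to $0$. The other ways of leaving $G$ have total probability at most $\sum_j(d_j/(c_0n_j)+\e^{-r_j})$, which also tends to $0$. Hence $\PP(G)\to1$.

Under the assumption of (b), the bound \eqref{count} gives $\sum_j\EE(D_j;G)<\infty$, and (b) follows. Finally, if $h\in\HH$ has degree $k$, then \eqref{track} and \eqref{sumd} give $\EE(\chi_j(h)^2;G)\leq C(h)n_j^{1+2k/d}$. Since $2k<d$, the series $\sum_j\e^{-4sj}\EE(\chi_j(h)^2;G)$ converges, which proves (c).
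\end{proof}

\subsection{Choice of the control}

We now show that only the moments in $\HH$ contribute to the cost of merging two aggregates. The argument uses the usual duality between controllability and observability \cite{Lions}.

\begin{lemma}\label{control}
For any two $0$-round seeds of large size $n$, there is a control of cost at most $2|\bar\nu_0|_n+1$ such that $u_j=\lambda_j=0$ for all large $j$.
\end{lemma}
\begin{proof}
Let $\pi_jh$ be the restriction of $h$ to $U_j$ minus its mean over $U_j$. For $J\geq1$ and $h$ harmonic on $V_J$, put
$$\Phi_Jh=(\e^{-2sj}\pi_jh)_{j<J}\in\bigoplus_{j<J}\ell^2(U_j),\qquad\rho_J=\sup\{\bar\nu_0(h):\|\Phi_Jh\|_2\leq1\}.$$
Since $\bar\nu_0(h)=\bar\nu_0(\pi_0h)$, this is a linear function of $\Phi_Jh$. So there is $g$, harmonic on $V_J$, such that $\|\Phi_Jg\|_2=\rho_J$ and $\bar\nu_0(h)=\langle\Phi_Jg,\Phi_Jh\rangle$ for all $h$ harmonic on $V_J$.

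Take $u_j=\beta^{-1}\e^{2s(1-j)}\pi_jg$ for $j<J$, and $u_j=0$ for $j\geq J$. This control has cost $\beta^{-1}\e^{2s}\rho_J\leq2\rho_J$. By \eqref{solved}, for $j\geq J$ the measure $\bar\nu_j$ annihilates every function harmonic on $V_J$. This includes $K_j(\cdot,y)$, so $\lambda_j=0$.

It remains to show that the nonincreasing sequence $\rho_J$ has limit at most $|\bar\nu_0|_n$. Choose maximizers $h_J$ with $h_J(0)=0$. Then $|h_J|\leq2\e^{2sj}$ on $U_j$ for $j<J$. Along a subsequence, $h_J$ therefore converges pointwise to a function $h$ that is harmonic on $\ZZ^d$ and satisfies
$$h(x)=O(|x|^d),\qquad\bar\nu_0(h)=\lim_J\rho_J,\qquad\sum_{j\geq0}(r_0/r_j)^{2d}\|\pi_jh\|_2^2\leq1.$$
A harmonic function of polynomial growth on $\ZZ^d$ is a polynomial \cite{Heilbronn}. If its degree is $k\geq1$, then \eqref{gram} gives $\|\pi_jh\|_2^2\geq c(h)r_j^{2k+d}$ for large $j$. Convergence of the series forces $2k<d$, so $h\in\HH$. Subtracting a constant does not change $\bar\nu_0(h)$, and lets us assume that $\sum_{U_0}h^2\leq1$. Therefore $\bar\nu_0(h)\leq|\bar\nu_0|_n$.
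\end{proof}

\subsection{End of the proof of Theorem \ref{T2}}

\begin{lemma}\label{same}
Let $(A_n)$ and $(A'_n)$ be uniform IDLA chains from arbitrary seeds, coupled in any way, with limits $L$ and $L'$. For every $E\in\mathcal T$, we have $\mathbf 1_E(A)=\mathbf 1_E(A')$ a.s.\ on $\{L=L'\}$.
\end{lemma}
\begin{proof}
Put $f(S)=\PP_S(E)$. Almost surely, $f(A_n)\to\mathbf 1_E(A)$ and $f(A'_n)\to\mathbf 1_E(A')$. Also $\varepsilon(A_n)+\varepsilon(A'_n)+|A_n\triangle A'_n|/n\to0$ a.s., by \eqref{eps} and \eqref{shape}. On $\{L=L'\}$ we have
$$|\mathbf 1_{A_n}-\mathbf 1_{A'_n}|_n\leq|A_n-nL|_n+|A'_n-nL'|_n,$$
and the right side has a finite lower limit a.s., by Lemma \ref{tight} and Fatou's lemma.

Suppose that the conclusion fails. Choose a suitable outcome and a subsequence, exchanging the chains if necessary. We obtain a deterministic sequence of pairs $(S,S')$ as in Proposition \ref{coupling}, with $|\bar\nu_0|_n$ bounded, $f(S)\to1$ and $f(S')\to0$. Apply that proposition with the controls of Lemma \ref{control}.

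Under $\QQ_S$ and $\QQ_{S'}$, the sequence $f(Z_j)$ is a martingale with values in $[0,1]$. Hence
$$\QQ_S\big(\inf_jf(Z_j)\leq\tfrac12\big)\leq2(1-f(S)),\qquad\QQ_{S'}\big(\sup_jf(Z_j)\geq\tfrac12\big)\leq2f(S').$$
By (a) and \eqref{entineq}, with probability tending to $1$ in the coupling, $f(Z_j)>1/2>f(Z'_j)$ for all $j$. This contradicts (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) The limit $L$ is $\mathcal T$-measurable. Conversely, apply Lemma \ref{same} to two chains from $S$ that have the same $L$ and are conditionally independent given $L$. It shows that $\PP_S(E\mid L)\in\{0,1\}$ a.s.\ for every $E\in\mathcal T$.

(ii) By the Markov property, the distance between the two laws of $A_n$ equals the distance between $\PP_S$ and $\PP_{S'}$ on $\sigma(A_i:i\geq n)$. By reversed martingale convergence, it decreases to $\sup_{E\in\mathcal T}|\PP_S(E)-\PP_{S'}(E)|$. This is at least the distance between the two laws of $L$. For the opposite inequality, extend a maximal coupling of $L$ and $L'$ to a coupling of the chains, and apply Lemma \ref{same}.

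(iii) Suppose that $L$ belongs with positive probability to a Borel set $\mathcal E\subset\LL$ of Lebesgue measure zero. By L\'evy's zero--one law and \eqref{eps}, there is a sequence of seeds $S$, with sizes $n\to\infty$, such that $\varepsilon(S)\to0$ and $\PP_S(L\in\mathcal E)\to1$. Under $\QQ_S$ we have $\e^{-2sj}Z_j(h)\to WL(h)$ a.s.\ for $h\in\HH$, where $W\in(0,\infty)$ is the limit of the Yule martingale.

For $g\in\HH$ with $\sum_{U_0}g=0$, define $\ell_g(h)=\beta\e^{-2s}\sum_{U_0}gh$. For large $n$, the map $g\mapsto\ell_g$ is a linear bijection onto $\{\ell\in\HH^*:\ell(1)=0\}$, by \eqref{gram}. Fubini's theorem therefore provides such a $g$ with $\sum_{U_0}g^2\leq1$ and
\begin{equation}\label{fubini}
\QQ_S(L+\ell_g/W\in\mathcal E)=0.
\end{equation}
Apply Proposition \ref{coupling} with $S'=S$, $u_0=g\mathbf 1_{U_0}$ and $u_j=0$ for $j\geq1$. By (a), the laws of $Z$ and $Z'$ are absolutely continuous with respect to $\QQ_S$, so the limits $(W,L)$ and $(W',L')$ exist. By (c) and \eqref{solved}, we have $W'L'-WL=\ell_g$ on $G$. Evaluating at $h=1$ gives $W'=W$, and hence $L'=L+\ell_g/W$.

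By \eqref{fubini}, it follows that $L'\notin\mathcal E$ a.s.\ on $G$. But $\PP(G)\to1$, and $\PP(L'\in\mathcal E)\to1$ by (a) and \eqref{entineq}. This contradiction proves (iii).
\end{proof}

\end{document}
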